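\documentclass[12pt,a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\edgesint}{\mathcal{E}_{\operatorname{int}}}
\newcommand{\dkl}{d_{K|L}}
\newcommand{\nkl}{\mathbf{n}_{KL}}
\newcommand{\lz}{L^2(\Lambda)}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\title{A short convergence proof for a finite-volume scheme for the heat
equation with multiplicative Lipschitz noise}
\author{Claude}
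\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauzet, Nabet, Schmitz and Zimmermann proved that the semi-implicit two-point
flux approximation (TPFA) scheme converges for the heat equation with a
multiplicative Lipschitz noise. We give a short proof of their theorem. After
being smoothed by one continuous and one discrete resolvent, the exact solution
satisfies the scheme up to two explicit residuals, and a one-step stability
estimate bounds the error. The only stochastic tool is the It\^o isometry. No
a priori bound on the approximations is needed and no subsequence is extracted.
The proof gives mean-square convergence, uniformly in time, for square
integrable initial data and without any regularity condition on the admissible
meshes.
\end{abstract}

\section{Introduction}

Throughout, $T>0$ and $\Lambda$ is a bounded polygonal domain of $\re^2$ in the
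usual sense: its boundary is Lipschitz, and it need not be convex. We work on a
probability space $(\Omega,\mathcal{A},\mathbb{P})$ carrying a filtration
$(\mathcal{F}_t)_{t\geq0}$ that satisfies the usual conditions, and a real
$(\mathcal{F}_t)$-Brownian motion $W$. The problem to be approximated is
\begin{equation}\label{equation}
\begin{aligned}
du-\Delta u\,dt&=g(u)\,dW(t)&&\text{in }\Omega\times(0,T)\times\Lambda,\\
u(0,\cdot)&=u_0&&\text{in }\Omega\times\Lambda,\\
\nabla u\cdot\mathbf{n}&=0&&\text{on }\Omega\times(0,T)\times\partial\Lambda,
\end{aligned}
\end{equation}
with $\mathbf{n}$ the outer normal, under two hypotheses:
\begin{itemize}
\item[$H_1$:] the initial value $u_0$ is an $\mathcal{F}_0$-measurable element
of $L^2(\Omega;\lz)$.
\item[$H_2$:] there is $L_g\geq0$ such that $|g(a)-g(b)|\leq L_g|a-b|$ for all
$a,b\in\re$.
\end{itemize}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
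both $\lz$ and $\lz^2$. By a contraction we mean a linear operator of norm at
most one.

\subsection{Concept of solution and main result}

We use the notion of solution of \cite{BNSZ}, with the Neumann Laplacian
written out against test functions.

\begin{defi}\label{solution}
An adapted process
$u\in L^2(\Omega;C([0,T];\lz))\cap L^2(\Omega;L^2(0,T;H^1(\Lambda)))$
is called a variational solution of \eqref{equation} if, for every
$\psi\in H^1(\Lambda)$ and $t\in[0,T]$, almost surely,
\begin{equation}\label{weak}
(u(t),\psi)+\int_0^t(\nabla u(s),\nabla\psi)\,ds
=(u_0,\psi)+\int_0^t(g(u(s)),\psi)\,dW(s).
\end{equation}
\end{defi}

Under $H_1$ and $H_2$ there is exactly one such process. As in \cite{BNSZ}, we
take this classical fact from \cite{KR,LR}.

\begin{teo}\label{mainresult}
Let $H_1$ and $H_2$ be satisfied and let $u$ be the variational solution of
\eqref{equation}. Consider admissible meshes $\Tau_m$ (Definition
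\ref{defmesh}) with sizes $h_m\to0$, and positive integers $N_m\to\infty$. The
left and right finite-volume approximations defined by
\eqref{scheme}--\eqref{leftright} satisfy
\begin{equation}\label{mainconv}
\lim_{m\to\infty}\ \sup_{t\in[0,T]}
\E\big\|u^{\sharp}_{h_m,N_m}(t)-u(t)\big\|^2=0,\qquad\sharp\in\{l,r\}.
\end{equation}
In particular, both converge to $u$ in $L^p(\Omega;L^2(0,T;\lz))$ for every
$p\in[1,2]$.
\end{teo}

This contains the main theorem of \cite{BNSZ}, which is the last assertion for
$p<2$ and $u_0\in L^2(\Omega;H^1(\Lambda))$.

\subsection{State of the art}

The scheme was analysed for linear noise by Bauzet and Nabet \cite{BN}, and for
Lipschitz noise by Bauzet, Nabet, Schmitz and Zimmermann \cite{BNSZ}. The
latter proof goes through translate estimates, fractional Sobolev bounds, the
theorems of Prokhorov and Skorokhod, the identification of a martingale
solution and the Gy\"ongy--Krylov argument.

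The simplest earlier proof that we know is due to Bauzet, Schmitz and
Zimmermann \cite{BSZ}. It avoids stochastic compactness and gives convergence
in $L^p(0,T;L^2(\Omega;\lz))$ for finite $p$. It already allows initial values
as in $H_1$, as well as convection, a source term and dimension three. Its
steps are a priori estimates, the extraction of weak limits, the derivation of
the limit equation, It\^o's formula for the limit, a comparison of the discrete
and continuous $H^1$-seminorms, and the identification of the weak limit of the
noise coefficient by exponentially weighted energy estimates. Both \cite{BNSZ}
and \cite{BSZ} assume a uniform bound on a regularity parameter of the meshes.

For smoother $u_0$ and $g$, Sapountzoglou and Zimmermann \cite{SZ} bound the
mean-square error by $C(\Delta t+h^2+h^2/\Delta t)$; see also \cite{RS}. This
yields convergence when $h^2/\Delta t\to0$. Le and Zhu \cite{LZ} treat gradient
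schemes, a class that does not contain the TPFA scheme on general admissible
meshes (see \cite{EGH24}).

\subsection{Aim of the study}

In \cite{BNSZ} and \cite{BSZ}, the main obstacle is that $g$ does not commute
with weak limits. We avoid it by estimating the error directly. The solution is
too rough to be inserted into the scheme, so we insert
\[
z=(I+\eps A_h)^{-1}P_h\,(I-\eps\Delta)^{-1}u
\]
instead, where $-A_h$ is the discrete Laplacian and $P_h$ takes cell averages.
For fixed $\eps>0$, each of the two Laplacians then meets its own resolvent and
becomes an operator that is bounded independently of the mesh. The residuals
can therefore be handled by dominated convergence, first as $m\to\infty$ and
then as $\eps\to0$.

The ideas combined here have classical sources. Deducing convergence from
stability and consistency is the principle of Lax and Richtmyer \cite{LaxR};
for error estimates for stochastic evolution equations in this spirit, see
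\cite{GM}. The use of one resolvent of each operator comes from Kato's proof of
the Trotter--Kato theorem \cite[Chapter IX]{Kato}; see also \cite{IK}.
Stochastic versions of that theorem, for mild solutions in continuous time and
with resolvent convergence as a hypothesis, are given in \cite{KvN,MDZ}. To
prove that the resolvents converge, we approximate a potential and its flux
independently, as in estimates of Prager--Synge type \cite{PS,AP}. This is
close to the splitting of the TPFA error into interpolation and conformity
errors by Eymard, Gallou\"et and Herbin \cite{EGH24}, and it uses the standard
flux consistency computation of \cite{EGH}. Our contribution is to arrange
these ideas into a short proof for the fully discrete stochastic scheme.

None of the results just mentioned is invoked below. Apart from elementary
Hilbert space and integration theory, we use two textbook facts.
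\begin{itemize}
\item[(F1)] The restrictions to $\Lambda$ of the functions in
$C_c^\infty(\re^2)$ are dense in $H^1(\Lambda)$ (see
\cite[Section 1.4.2]{Grisvard}), and in $\lz$. A stronger density statement is
used in \cite{BNSZ}.
\item[(F2)] (It\^o isometry, see \cite[Chapter 2]{LR}.) If
$\xi\in L^2(\Omega;\lz)$ is $\mathcal{F}_a$-measurable and
$\Phi\in L^2(\Omega\times(a,b);\lz)$ is progressively measurable, then
\[
\E\Big\|\xi+\int_a^b\Phi\,dW\Big\|^2=\E\|\xi\|^2+\E\int_a^b\|\Phi\|^2\,ds.
\]
\end{itemize}

\subsection{Outline}

Section \ref{framework} sets up the meshes and the scheme. Section
\ref{stability} shows that the scheme is stable under perturbations. In Section
\ref{convergence} we prove that the discrete resolvents converge, compute the
residuals of $z$ and deduce Theorem \ref{mainresult}.

\section{The finite-volume framework}\label{framework}

\subsection{Admissible meshes and notations}

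\begin{defi}\label{defmesh}
An admissible mesh $\Tau$ is a finite family of disjoint open convex polygons
$K\subset\Lambda$ whose closures cover $\overline\Lambda$, together with points
$x_K\in\overline K$, subject to the following condition. Whenever $K\neq L$ and
the segment $\overline K\cap\overline L$ has positive length, the vector
$x_L-x_K$ is nonzero and orthogonal to it. Such a segment is called an interior
edge and is denoted by $\sigma=K|L$.
\end{defi}

\noindent\textbf{Notations.}
\begin{itemize}
\item $h=\max_{K\in\Tau}\operatorname{diam}(K)$ is the size of the mesh and
$m_K$ is the area of $K$.
\item $\edgesint$ is the set of interior edges. In sums over $\edgesint$, each
edge $\sigma=K|L$ is counted once.
\item For $\sigma=K|L$, we write $m_\sigma$ for its length, $\nkl$ for its unit
normal pointing out of $K$, and $\dkl=|x_L-x_K|$.
\item The diamond $D_\sigma\subset\overline K\cup\overline L$ is the union of
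the two, possibly flat, triangles with base $\sigma$ and apexes $x_K$ and
$x_L$.
\end{itemize}
By convexity, $K$ and $L$ lie on opposite sides of the line containing
$\sigma$. The orthogonality condition therefore gives
\begin{equation}\label{geometry}
x_L-x_K=\dkl\,\nkl,\qquad
\operatorname{area}(D_\sigma)=\tfrac12\,m_\sigma\dkl.
\end{equation}
Within a convex cell $K$, the triangles joining $x_K$ to different edges
overlap only in null sets. Hence the same is true of different diamonds.

\subsection{Discrete unknowns and discrete Laplacian}

Let $X_h\subset\lz$ be the space of functions $w$ that take a constant value
$w_K$ on each $K\in\Tau$. The orthogonal projection $P_h$ onto $X_h$ is given
by $(P_hf)_K=m_K^{-1}\int_Kf\,dx$. Define $A_h:X_h\to X_h$ by
\[
(A_hw)_K=\frac1{m_K}\sum_{L:\ \sigma=K|L\in\edgesint}
\frac{m_\sigma}{\dkl}(w_K-w_L).
\]
Collecting the two contributions of each edge, we find for $v,w\in X_h$
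\begin{equation}\label{form}
(A_hv,w)=\sum_{\sigma\in\edgesint}\frac{m_\sigma}{\dkl}(v_L-v_K)(w_L-w_K).
\end{equation}
Thus $A_h$ is symmetric and nonnegative, and we set $|w|_{1,h}^2=(A_hw,w)$. For
$\lambda\geq0$ we have $\|w\|^2\leq((I+\lambda A_h)w,w)$, so $I+\lambda A_h$ is
invertible on $X_h$ and
\begin{equation}\label{contraction}
\|w\|\leq\|(I+\lambda A_h)w\|\qquad\text{for all }w\in X_h.
\end{equation}

\subsection{The finite-volume scheme}

Given $N\geq1$, put $\Delta t=T/N$, $t_n=n\Delta t$ and
$\Delta_{n+1}W=W(t_{n+1})-W(t_n)$. The scheme of \cite{BNSZ} starts from the
cell averages of $u_0$ and imposes, for $K\in\Tau$ and $0\leq n<N$,
\[
\frac{m_K}{\Delta t}(u_K^{n+1}-u_K^n)
+\sum_{L:\ \sigma=K|L\in\edgesint}\frac{m_\sigma}{\dkl}(u_K^{n+1}-u_L^{n+1})
=\frac{m_K}{\Delta t}\,g(u_K^n)\,\Delta_{n+1}W.
\]
In terms of the functions $u_h^n\in X_h$ with values $u_K^n$, this is
\begin{equation}\label{scheme}
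u_h^0=P_hu_0,\qquad
(I+\Delta t\,A_h)u_h^{n+1}=u_h^n+g(u_h^n)\,\Delta_{n+1}W.
\end{equation}
By \eqref{contraction}, $H_2$, (F2) and induction, \eqref{scheme} has a unique
solution, and $u_h^n$ is $\mathcal{F}_{t_n}$-measurable and square integrable.
The left and right approximations are
\begin{equation}\label{leftright}
u^l_{h,N}(t)=u_h^n,\qquad u^r_{h,N}(t)=u_h^{n+1}
\qquad\text{for }t\in[t_n,t_{n+1}),
\end{equation}
and both are given the value $u_h^N$ at $t=T$.

\section{Stability estimate}\label{stability}

We need a single estimate. It says that an approximate solution of the scheme
stays close to the discrete solution.

\begin{prop}[Stability]\label{stab}
For $0\leq n\leq N$, let $z^n\in L^2(\Omega;X_h)$ be
$\mathcal{F}_{t_n}$-measurable. Let $q,\rho\in L^2(\Omega\times(0,T);X_h)$,
where $q$ is progressively measurable and $\rho$ need not be adapted. Suppose
that, for $0\leq n<N$,
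\begin{equation}\label{perturbed}
(I+\Delta t\,A_h)z^{n+1}=z^n+g(z^n)\,\Delta_{n+1}W
+\int_{t_n}^{t_{n+1}}q\,dW+\int_{t_n}^{t_{n+1}}\rho\,ds.
\end{equation}
Then, with $C_T=\exp((1+2L_g^2)T)$,
\[
\max_{0\leq n\leq N}\E\|z^n-u_h^n\|^2\leq
C_T\Big(\E\|z^0-u_h^0\|^2+\E\int_0^T\big(2\|q\|^2+\|\rho\|^2\big)\,ds\Big).
\]
\end{prop}

\begin{proof}
Put $e^n=z^n-u_h^n$. Subtracting \eqref{scheme} from \eqref{perturbed} gives
$(I+\Delta t\,A_h)e^{n+1}=a+b$ with
\[
a=e^n+\int_{t_n}^{t_{n+1}}\big(g(z^n)-g(u_h^n)+q\big)\,dW,\qquad
b=\int_{t_n}^{t_{n+1}}\rho\,ds.
\]
By \eqref{contraction} and Young's inequality,
$\|e^{n+1}\|^2\leq(1+\Delta t)\big(\|a\|^2+\|b\|^2/\Delta t\big)$. We estimate
$a$ by (F2) and $H_2$, and $b$ by the Cauchy--Schwarz inequality:
\[
\E\|a\|^2\leq(1+2L_g^2\Delta t)\,\E\|e^n\|^2
+2\,\E\int_{t_n}^{t_{n+1}}\|q\|^2\,ds,\qquad
\frac{\|b\|^2}{\Delta t}\leq\int_{t_n}^{t_{n+1}}\|\rho\|^2\,ds.
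\]
Hence
\[
\E\|e^{n+1}\|^2\leq\exp\big((1+2L_g^2)\Delta t\big)
\Big(\E\|e^n\|^2+\E\int_{t_n}^{t_{n+1}}\big(2\|q\|^2+\|\rho\|^2\big)\,ds\Big),
\]
and it remains to iterate this inequality.
\end{proof}

\section{Convergence of the finite-volume scheme}\label{convergence}

From here on $\Tau=\Tau_m$, $h=h_m$ and $N=N_m$ are as in Theorem
\ref{mainresult}. A number $\eps>0$ is kept fixed until the last step of the
proof, and is omitted from the notation.

\subsection{Convergence of the discrete resolvents}

This subsection is deterministic. For $f\in\lz$, the Riesz representation
theorem provides a unique $Jf\in H^1(\Lambda)$ such that
\begin{equation}\label{resolvent}
(Jf,\psi)+\eps(\nabla Jf,\nabla\psi)=(f,\psi)
\qquad\text{for all }\psi\in H^1(\Lambda).
\end{equation}
The choices $\psi=Jf$ and $\psi=J\tilde f$, with $\tilde f\in\lz$, show that
$J$ is a symmetric contraction of $\lz$. If $f\in H^1(\Lambda)$, the choice
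$\psi=Jf-f$ gives
\[
\|Jf-f\|^2=\eps(\nabla Jf,\nabla f)-\eps\|\nabla Jf\|^2
\leq\tfrac\eps4\|\nabla f\|^2.
\]
Since $H^1(\Lambda)$ is dense in $\lz$, it follows that for every $f\in\lz$
\begin{equation}\label{identity}
\|J^2f-f\|\leq2\|Jf-f\|\longrightarrow0\qquad\text{as }\eps\to0.
\end{equation}
The discrete counterpart of $J$ is $J_h=(I+\eps A_h)^{-1}P_h$. By \eqref{form}
and \eqref{contraction} it is also a symmetric contraction of $\lz$, and by
definition
\begin{equation}\label{discreteresolvent}
\eps A_hJ_h=P_h-J_h.
\end{equation}

To compare $J_h$ with $J$ we need no regularity of $Jf$. It is enough that the
first-order system $\varphi-\eps\diver F=f$, $F=\nabla\varphi$ has smooth
approximate solutions.

\begin{lem}\label{pair}
For every $f\in\lz$ and $\delta>0$ there are $\varphi\in C_c^\infty(\re^2)$ and
$F\in C_c^\infty(\Lambda)^2$ such that
\[
\|f-\varphi+\eps\diver F\|^2+\eps\|F-\nabla\varphi\|^2\leq\delta^2.
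\]
\end{lem}

\begin{proof}
Give the space of pairs $[v,G]\in\lz\times\lz^2$ the Hilbert norm
$(\|v\|^2+\eps\|G\|^2)^{1/2}$. We have to approximate $[f,0]$ by pairs of the
form $[\varphi-\eps\diver F,\nabla\varphi-F]$. These form a linear subspace, so
it suffices to show that any $[v,G]$ orthogonal to all of them is zero. Taking
$\varphi=0$ gives $(G,F)=-(v,\diver F)$ for all $F$, which means that
$v\in H^1(\Lambda)$ and $G=\nabla v$. Taking $F=0$ then gives
$(v,\varphi)+\eps(\nabla v,\nabla\varphi)=0$ for all $\varphi$. By (F1), $v=0$,
and so $G=0$.
\end{proof}

\begin{prop}[Convergence of the resolvents]\label{resconv}
For every $f\in\lz$, we have $P_hf\to f$ and $J_hf\to Jf$ in $\lz$ as
$m\to\infty$.
\end{prop}

\begin{proof}
For $\varphi\in C_c^\infty(\re^2)$, let $\varphi_h\in X_h$ have the values
$\varphi(x_K)$. Then $\|\varphi_h-\varphi\|\to0$. Since
$\|P_hf-f\|\leq\|\varphi_h-f\|$, the first claim follows by density.

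For the second claim, fix $\delta>0$ and take $\varphi$ and $F$ from Lemma
\ref{pair}. We show, by the same computation twice, that $Jf$ is close to
$\varphi$ and that $J_hf$ is close to $\varphi_h$.

Let $v=Jf-\varphi$. From \eqref{resolvent} and $(\diver F,v)+(F,\nabla v)=0$ we
get
\[
\|v\|^2+\eps\|\nabla v\|^2
=(f-\varphi+\eps\diver F,v)+\eps(F-\nabla\varphi,\nabla v).
\]
The right-hand side is at most $\delta(\|v\|^2+\eps\|\nabla v\|^2)^{1/2}$, so
$\|Jf-\varphi\|\leq\delta$.

Now let $w=J_hf-\varphi_h$. As $F$ vanishes near $\partial\Lambda$, the
divergence theorem on each cell yields
\[
(\diver F,w)+\sum_{\sigma\in\edgesint}(w_L-w_K)\int_\sigma F\cdot\nkl=0.
\]
We add $\eps$ times this expression to the right-hand side of
$\|w\|^2+\eps|w|_{1,h}^2=(f-\varphi_h,w)-\eps(A_h\varphi_h,w)$ and use
\eqref{form}. The result is
\[
\|w\|^2+\eps|w|_{1,h}^2=(f-\varphi_h+\eps\diver F,w)
+\eps\sum_{\sigma\in\edgesint}m_\sigma R_\sigma\,(w_L-w_K),
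\]
where
\[
R_\sigma=\frac1{m_\sigma}\int_\sigma F\cdot\nkl
-\frac{\varphi(x_L)-\varphi(x_K)}{\dkl}.
\]
As before, the Cauchy--Schwarz inequality gives
\begin{equation}\label{discretebound}
\|w\|^2\leq\|f-\varphi_h+\eps\diver F\|^2
+\eps\sum_{\sigma\in\edgesint}m_\sigma\dkl R_\sigma^2.
\end{equation}
By \eqref{geometry} and the mean value theorems,
$R_\sigma=(F(y)-\nabla\varphi(y'))\cdot\nkl$ for some $y\in\sigma$ and
$y'\in[x_K,x_L]$. Both points lie within distance $2h$ of every $x\in
D_\sigma$. Since $\nabla\varphi$ and $F$ (extended by zero) are Lipschitz on
$\re^2$, we have $|R_\sigma|\leq|F(x)-\nabla\varphi(x)|+Ch$ for $x\in
D_\sigma$, where $C$ depends only on $\varphi$ and $F$. The diamonds do not
overlap, so \eqref{geometry} implies
\[
\sum_{\sigma\in\edgesint}m_\sigma\dkl R_\sigma^2
=2\sum_{\sigma\in\edgesint}\int_{D_\sigma}R_\sigma^2\,dx
\leq2\int_\Lambda\big(|F-\nabla\varphi|+Ch\big)^2\,dx.
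\]
Inserting this in \eqref{discretebound} gives
$\limsup_m\|J_hf-\varphi_h\|^2\leq2\delta^2$. Therefore
$\limsup_m\|J_hf-Jf\|\leq(1+\sqrt2)\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Strong convergence of finite-volume approximations}

We now insert the smoothed solution into the scheme. Set
$U=\sup_{t\in[0,T]}\|u(t)\|$, which belongs to $L^2(\Omega)$ by Definition
\ref{solution}.

\begin{lem}[Residuals]\label{residuals}
The random variables $z^n=J_hJu(t_n)$ satisfy the assumptions of Proposition
\ref{stab} with, for $s\in[t_n,t_{n+1})$,
\begin{align*}
q(s)&=J_hJg(u(s))-g\big(J_hJu(t_n)\big),\\
\rho(s)&=\eps^{-1}\big((P_h-J_h)Ju(t_{n+1})-J_h(I-J)u(s)\big).
\end{align*}
Moreover, $\|q(s)\|\leq2(\|g(0)\|+L_gU)$ and $\|\rho(s)\|\leq4U/\eps$.
\end{lem}

\begin{proof}
Let $w\in X_h$ and $\psi=JJ_hw\in H^1(\Lambda)$. By symmetry,
$(f,\psi)=(J_hJf,w)$ for all $f\in\lz$. Whenever $u(s)\in H^1(\Lambda)$, we may
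use it as a test function in \eqref{resolvent} with $f=J_hw$, and obtain
\[
\eps(\nabla u(s),\nabla\psi)=(u(s),(I-J)J_hw)=(J_h(I-J)u(s),w).
\]
Letting $w$ run through a basis of $X_h$, we deduce from \eqref{weak} that
\[
z^{n+1}=z^n-\frac1\eps\int_{t_n}^{t_{n+1}}J_h(I-J)u(s)\,ds
+\int_{t_n}^{t_{n+1}}J_hJg(u(s))\,dW(s).
\]
By \eqref{discreteresolvent} we also have
$\Delta t\,A_hz^{n+1}=\eps^{-1}\Delta t\,(P_h-J_h)Ju(t_{n+1})$. The sum of
these two identities is \eqref{perturbed}. The variable $z^n$ is
$\mathcal{F}_{t_n}$-measurable with $\|z^n\|\leq U$, and $q$ is adapted and
right-continuous, hence progressively measurable. The bounds on $q$ and $\rho$
follow from $H_2$, because $J$, $J_h$ and $P_h$ are contractions.
\end{proof}

In the final argument we use an elementary observation: if contractions
converge pointwise, then they converge uniformly on compact sets, as one sees
with a finite net. This applies in particular to a convergent sequence and to
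the range of a continuous path.

\begin{proof}[Proof of Theorem \ref{mainresult}]
\emph{Step 1: the distance from $z^n$ to the discrete solution.} Fix
$s\in[0,T)$ and a continuous path of $u$. As $m\to\infty$, the grid points
$t_n\leq s<t_{n+1}$ tend to $s$. Proposition \ref{resconv} and the observation
above give, in $\lz$,
\begin{align*}
z^0-u_h^0=J_hJu_0-P_hu_0&\longrightarrow J^2u_0-u_0,\\
q(s)&\longrightarrow J^2g(u(s))-g(J^2u(s)),\\
\rho(s)&\longrightarrow\eps^{-1}\big((I-J)J-J(I-J)\big)u(s)=0.
\end{align*}
The bounds of Lemma \ref{residuals} and $\|z^0-u_h^0\|\leq2U$ allow us to use
dominated convergence in Proposition \ref{stab}. We obtain
$\limsup_m\max_n\E\|z^n-u_h^n\|^2\leq\alpha(\eps)$, where
\[
\alpha(\eps)=C_T\Big(\E\|J^2u_0-u_0\|^2
+2\,\E\int_0^T\|J^2g(u)-g(J^2u)\|^2\,ds\Big).
\]

\emph{Step 2: the distance from $z^n$ to the exact solution.} If $t\in[0,T]$
and $|t-t_n|\leq\Delta t$, then
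\[
\|z^n-u(t)\|\leq\sup_{|s-s'|\leq\Delta t}\|u(s)-u(s')\|
+\sup_s\|(J_h-J)Ju(s)\|+\sup_s\|J^2u(s)-u(s)\|,
\]
where $s$ and $s'$ range over $[0,T]$. Call the right-hand side $B_m$. It does
not depend on $t$ or $n$, and $B_m\leq6U$. Its first two terms tend to zero
almost surely, by uniform continuity of the paths and by Proposition
\ref{resconv} on the compact set $Ju([0,T])$. By dominated convergence,
\[
\lim_{m\to\infty}\E B_m^2=\beta(\eps):=\E\sup_s\|J^2u(s)-u(s)\|^2.
\]

\emph{Step 3: conclusion.} For every $t\in[0,T]$ and $\sharp\in\{l,r\}$, we
have $u^\sharp_{h,N}(t)=u_h^n$ for some $n$ with $|t-t_n|\leq\Delta t$. The
first two steps therefore give
\[
\limsup_{m\to\infty}\ \sup_{t\in[0,T]}\E\|u^\sharp_{h,N}(t)-u(t)\|^2
\leq2\alpha(\eps)+2\beta(\eps).
\]
The left-hand side does not depend on $\eps$, and we let $\eps\to0$. By
\eqref{identity}, $J^2\to I$ pointwise on $\lz$, hence uniformly on the compact
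set $u([0,T])$. Together with $H_2$, this shows that the integrands in
$\alpha(\eps)$ and $\beta(\eps)$ tend to zero. They are bounded by $C(1+U^2)$
with $C$ independent of $\eps$, so $\alpha(\eps)+\beta(\eps)\to0$. This proves
\eqref{mainconv}. Finally, for $p\in[1,2]$, Jensen's inequality and Fubini's
theorem give
\[
\E\|u^\sharp_{h,N}-u\|^p_{L^2(0,T;\lz)}
\leq\Big(T\sup_{t\in[0,T]}\E\|u^\sharp_{h,N}(t)-u(t)\|^2\Big)^{p/2}
\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}
The dimension enters only through the measure of a diamond, which is
$m_\sigma\dkl/d$ in $\re^d$. The proof thus applies to Lipschitz polytopes in
any dimension, with $1+\sqrt d$ in place of $1+\sqrt2$ in the proof of
Proposition \ref{resconv}. On the other hand, it uses the linearity of the
diffusion operator. We make no claim about the nonlinear operators that
motivate the compactness approach of \cite{BNSZ}.
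\end{remark}

\begin{thebibliography}{99}

\bibitem{AP}
I.~Anjam and D.~Pauly.
Functional a posteriori error equalities for conforming mixed approximations of
elliptic problems. arXiv:1403.2560, 2014.

\bibitem{BN}
C.~Bauzet and F.~Nabet.
Convergence of a finite-volume scheme for a heat equation with a multiplicative
stochastic force. In \emph{Finite Volumes for Complex Applications IX}, pages
275--283. Springer, 2020.

\bibitem{BNSZ}
C.~Bauzet, F.~Nabet, K.~Schmitz and A.~Zimmermann.
Convergence of a finite-volume scheme for a heat equation with a multiplicative
Lipschitz noise. \emph{ESAIM Math. Model. Numer. Anal.}, 57(2):745--783, 2023.
arXiv:2203.09851.

\bibitem{BSZ}
C.~Bauzet, K.~Schmitz and A.~Zimmermann.
On a finite-volume approximation of a diffusion-convection equation with a
multiplicative stochastic force. arXiv:2304.02259, 2023.

\bibitem{EGH}
R.~Eymard, T.~Gallou\"et and R.~Herbin.
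Finite volume methods. In \emph{Handbook of Numerical Analysis}, Vol.~VII,
pages 713--1020. North-Holland, 2000.

\bibitem{EGH24}
R.~Eymard, T.~Gallou\"et and R.~Herbin.
Optimal error bounds for the two point flux approximation finite volume scheme.
arXiv:2405.16985, 2024.

\bibitem{Grisvard}
P.~Grisvard.
\emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{GM}
I.~Gy\"ongy and A.~Millet.
Rate of convergence of space time approximations for stochastic evolution
equations. \emph{Potential Anal.}, 30:29--64, 2009.

\bibitem{IK}
K.~Ito and F.~Kappel.
The Trotter--Kato theorem and approximation of PDEs.
\emph{Math. Comp.}, 67:21--44, 1998.

\bibitem{Kato}
T.~Kato.
\emph{Perturbation Theory for Linear Operators}. Springer, 1966.

\bibitem{KR}
N.~V. Krylov and B.~L. Rozovskii.
Stochastic evolution equations. \emph{J. Soviet Math.}, 16:1233--1277, 1981.

\bibitem{KvN}
M.~Kunze and J.~van Neerven.
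Approximating the coefficients in semilinear stochastic partial differential
equations. \emph{J. Evol. Equ.}, 11:577--604, 2011.

\bibitem{LaxR}
P.~D. Lax and R.~D. Richtmyer.
Survey of the stability of linear finite difference equations.
\emph{Comm. Pure Appl. Math.}, 9:267--293, 1956.

\bibitem{LZ}
K.-N. Le and H.~Zhu.
Convergence and error analysis for numerical approximations of stochastic
Leray--Lions equations. arXiv:2610.05171, 2026.

\bibitem{LR}
W.~Liu and M.~R\"ockner.
\emph{Stochastic Partial Differential Equations: An Introduction}.
Springer, 2015.

\bibitem{MDZ}
C.~Marinelli, L.~Di Persio and G.~Ziglio.
Approximation and convergence of solutions to semilinear stochastic evolution
equations with jumps. arXiv:1205.5875, 2012.

\bibitem{PS}
W.~Prager and J.~L. Synge.
Approximations in elasticity based on the concept of function space.
\emph{Quart. Appl. Math.}, 5:241--269, 1947.

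\bibitem{RS}
K.~Rajasekaran and N.~Sapountzoglou.
Convergence rates for a finite volume scheme of a stochastic non-linear
parabolic equation. arXiv:2512.17728, 2025.

\bibitem{SZ}
N.~Sapountzoglou and A.~Zimmermann.
Convergence rates for a finite volume scheme of the stochastic heat equation.
arXiv:2404.05655, 2024.

\end{thebibliography}

\end{document}
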